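# Coupled order books on a capacitated network: scaling limits and the optimality of pro-rata matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kreher and Milbradt derived the high-frequency limit of two order books joined by a line of limited capacity. They left open the case of more zones and the optimal design of the matching mechanism. We treat both on an arbitrary finite network. Under pro-rata matching, prices converge to an explicit process in which the market splits along minimum cuts. Path by path, no mechanism, even one that knows the future, keeps prices unchanged longer or keeps a single price longer. Domestic priority and time priority are strictly worse. For domestic priority with state-dependent routing we also prove the full scaling limit, a pathwise unique reflected diffusion whose reflection directions depend on its own past reflection.

## 1. Introduction

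Europe's continuous intraday electricity market couples the order books of many zones through lines of limited capacity. Kreher and Milbradt [6] gave a rigorous model of such a market, extending the single-book model of Cont and de Larrard [2]. They consider two zones under *domestic priority*: a market order goes abroad only if its home queue is empty. They prove convergence to a regime-switching reflected Brownian motion, and they pose two problems [6, §7].

1. Extend the limit to more zones, with routing that depends on the queues and the available capacities. They note that this leads to a new class of reflected equations.
2. Find the optimal cross-border trading mechanism under capacity constraints.

To my knowledge, [6] is still the best result for this model. The closest general theories do not cover it. The limit theory of generalized processor sharing [7, 8] allows many queues, but has fixed weights and no transmission constraints. The theory of state-dependent reflection in an orthant [9, 10] assumes a spectral radius uniformly below one. Here the spectral radius is one, and prices move exactly where the reflection problem degenerates.

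**New results.** All of them hold on every finite network.

- Pro-rata matching, with any bounded bias, has a universal price limit (Theorem 1).
- It is pathwise optimal among all mechanisms, both for the time to the first price change and for the lifetime of a single price (Theorem 2).
- Domestic priority with locally Lipschitz routing has a unique strong limit for all times, through all splittings and mergers (Theorem 3).
- Domestic priority is strictly suboptimal, by a factor that can grow without bound. Time priority, the rule used in Europe [1], is also strictly suboptimal (Theorem 4).

Pro-rata matching wins because it countertrades automatically. When the lines into a region are full, it still matches some of the region's sellers abroad. This frees capacity for the region's buyers.

Three ideas are borrowed. Cuts are used as pathwise bounds in queueing networks [5]. The irrelevance of delivery paths is known for credit networks [3]. The uniqueness proof localizes the variation-distance method of [9, 10].

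## 2. The model

**States.** Let $V$ be a set of $N$ zones and $\kappa_{ij}\ge0$ the capacity for deliveries from $i$ to $j$. Zones $i,j$ are adjacent if $\kappa_{ij}+\kappa_{ji}>0$, and this graph is connected. A state consists of:

- prices $p\in\mathbb Z^V$, measured in ticks, the spread being one tick;
- ask and bid queues $q^a_i,q^b_i\ge0$ at the best prices;
- residual capacities $r_{ij}\ge0$ with $r_{ij}+r_{ji}=\kappa_{ij}+\kappa_{ji}$.

Lines from cheaper to dearer zones must be full:
$$p_i<p_j\ \Longrightarrow\ r_{ij}=0. \tag{1}$$

We write $x(S)=\sum_{i\in S}x_i$ and $r(S\to U)=\sum_{i\in S,j\in U}r_{ij}$. The norm $|\cdot|$ is the $\ell^1$ norm, $\operatorname{osc}$ is oscillation in this norm, and $\Delta$ denotes an increment in time.

An *area* is a connected component of a set $\{i:p_i=\ell\}$. Zone $j$ *can deliver* to $i$ if a path with positive residuals, possibly of length zero, leads from $j$ to $i$ inside an area. A buyer in $i$ *sees* the ask queues of the zones that can deliver to $i$. A seller in $i$ sees the bid queues of the zones to which $i$ can deliver.

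Let $y_i=\sum_j(\kappa_{ji}-r_{ji})$ be the net import of $i$. Residuals between different areas are fixed by (1). So for a subset $S$ of an area $A$,
$$r(A\setminus S\to S)=c(p,S)-y(S) \tag{2}$$
for a constant $c(p,S)$. Within $A$, zone $j$ can deliver to $i$ if and only if (2) is positive whenever $i\in S\not\ni j$. Hence what an order sees depends only on $(p,y)$, not on earlier delivery paths.

**Dynamics.** Orders of size $h$ arrive at times $h^2,2h^2,\dots$, and $h\to0$ along a sequence. As in [6], all volumes and capacities are multiples of $h$. Each order has a *home queue* in its zone: the ask queue for limit sells and market buys, and the bid queue otherwise.

- A limit order adds $h$ to its home queue.
- A market order that sees a nonempty queue is filled at such a queue, which loses $h$. Residuals fall by $h$ along the delivery path and rise by $h$ in the reverse direction.
- If a market order sees only empty queues, let $S$ be the set of zones it sees. Prices in $S$ rise one tick for a buy and fall one tick for a sell. The order is absorbed, and both queues of each zone in $S$ are replenished.

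These rules preserve (1). The model is symmetric under exchanging asks and bids, reversing all lines and negating prices.

**Mechanisms.** A mechanism chooses the queue and the path for each fill. It may depend on $h$, randomize, and even use future orders. We single out three classes that do not use future orders.

- *Proportional.* Given the past and the current order, each visible queue is chosen with probability between $K^{-1}$ and $K$ times its share of the visible volume. Here $K\ge1$ is fixed. The case $K=1$ is pro-rata matching for indivisible orders.
- *Domestic priority.* The home queue is chosen whenever it is nonempty.
- *Time priority.* The oldest visible standing order is chosen.

For $N=2$, domestic priority is the model of [6] up to minor conventions. For example, [6] moves the price as soon as the last standing order is taken.

**Assumptions.** For a queue $v$, let $X^h_v(t)$ be the volume of limit orders minus that of market orders with home queue $v$ up to time $t$.

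**(A1)** $X^h$ converges in law to a $2N$-dimensional Brownian motion $X$ with constant drift and nonsingular covariance. The initial states are deterministic and converge to a state with positive queues.

**(A2)** Given the earlier orders, each of the $4N$ order types has probability at least $\lambda>0$, uniformly in $h$.

We always assume (A1). By Skorokhod's theorem we take $X^h\to X$ locally uniformly, almost surely. Replenishments are rounded up to multiples of $h$. Otherwise they do not depend on $h$, and they are independent of the order flow. We use two conditions on them.

**(R)** At the $k$th price change, the moving zones take their new queues from $\Phi_H(q)$. Here $H$ lists the sets and directions of the first $k$ price changes. The $\Phi_H$ are random continuous maps with all coordinates at least $\xi_k$, where the $\xi_k$ are i.i.d. and positive.

**(R+)** The $l$th move of zone $i$ adds a random vector $\xi^\pm_{i,l}\in[c_0,\infty)^2$ to its two queues. The sign is the direction of the move, and $c_0>0$ is constant.

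Condition (R+) is a special case of (R). It is the kind of replenishment simulated in [6, §3.2].

## 3. Results

### The min-cut market

For $U\subseteq B\subseteq V$ put
$$m_B(U)=q^a(U)+r(B\setminus U\to U)+q^b(B\setminus U).$$
When $A$ is an area we call $m_A(U)$ a *cut value*, allowing $U=\emptyset$ and $U=A$. If $B$ is a union of areas, then between price changes, **under every mechanism**,
$$\Delta m_B(U)=\Delta X^{h,a}(U)+\Delta X^{h,b}(B\setminus U). \tag{3}$$

This is clear for limit orders and home fills. Compared with a home fill, a buy from $U$ filled in $B\setminus U$ spares $h$ of $q^a(U)$ and uses $h$ of $r(B\setminus U\to U)$. A sell from $B\setminus U$ filled in $U$ spares $h$ of $q^b(B\setminus U)$ and uses the same capacity. The opposite trades have the opposite effects, and all other trades have none.

Under (R+), define the *min-cut market* $(P,M)$ as follows. It starts from the limiting initial prices and cut values. Each $M_A(U)$ follows (3), with $X$ in place of $X^h$, until some $M_A(S)$ reaches zero. At this *event*, prices in $S$ rise one tick and prices in $A\setminus S$ fall one tick.

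Each new area $F$ is a disjoint union of *pieces* $B$. A piece is an old area other than $A$, a component of $S$, or a component of $A\setminus S$. For the last two kinds put $M_B(U)=M_A(U\cup(S\setminus B))$. The new cut values are
$$M_F(U)=\sum_B M_B(U\cap B)+\sum_{\substack{j\in F\setminus U,\ i\in U\\ p_j>p_i}}(\kappa_{ij}+\kappa_{ji})+\xi^a(U\cap A)+\xi^b((F\setminus U)\cap A). \tag{4}$$
Here $p$ denotes the old prices and $\xi$ the current replenishments.

Let $0=T_0<T_1<\cdots$ be the event times, possibly infinite. The time $T_1$ is the exit time of $X$ from an explicit polyhedron and does not involve replenishment. Let $P^h$ be the microscopic price process and $\tau^h$ the time of its first change.

**Theorem 1 (universal limit).** *Assume (A2) and (R+). The min-cut market is well defined for all times. Under every proportional mechanism, $P^h_i\to P_i$ in probability in the Skorokhod $J_1$ topology, for each zone $i$.*

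**Theorem 2 (optimal design).**

*(a) Under every mechanism, $\limsup_h\tau^h\le T_1$ almost surely. Under (A2), every proportional mechanism has $\tau^h\to T_1$ in probability.*

*(b) Assume (R+) and equal initial prices. Let $\Theta$ be the first time two prices differ in the min-cut market. Let $\Lambda^h(t)$ be the total time in $[0,t]$ during which the microscopic prices are not all equal. Under every mechanism, almost surely,*
$$\liminf_h\Lambda^h(t)>0\qquad\text{for all }t>\Theta .$$
*Under (A2), every proportional mechanism has $\Lambda^h(t\wedge\Theta)\to0$ in probability for all $t$.*

With two zones, for example, domestic priority splits the market when $q^a_1+r_{21}$ vanishes. Pro-rata matching holds it together until $q^a_1+r_{21}+q^b_2$ vanishes. It needs no knowledge of the law of the order flow.

### Domestic priority

For a nonempty subset $S$ of an area $A$, define the *slacks*
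$$w^a(S)=q^a(S)+r(A\setminus S\to S),\qquad w^b(S)=q^b(S)+r(S\to A\setminus S).$$
By (2), they are affine functions of $z=(q,y)$ for fixed $p$. Let $\mathcal O_p$ be the set of feasible $z$ whose slacks are all positive. These are exactly the states in which every market order can be filled.

A domestic-priority mechanism is *regular* if it acts as follows in $\mathcal O_p$. An order with an empty home queue instantly runs a Markov chain on the queues, with rates $\alpha_{vu}(p,z)$. It is filled at the first nonempty queue it meets. We require that:

- the rates are locally Lipschitz on $\mathcal O_p$;
- $\alpha_{vu}>0$ only if a market order with home queue $v$ sees $u$;
- the chain can reach a nonempty queue from every empty one.

Visibility is transitive, so the resulting fill is feasible. For example, $\alpha_{vu}$ may be the available transfer capacity between the two zones, which is a minimum of expressions (2). One may multiply it by $q_u$ or by any positive preference weight.

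For a queue $v$ in zone $i$, let $\chi_v$ be the vector with $q_v$-coordinate $1$ and $y_i$-coordinate $+1$ for an ask queue, $-1$ for a bid queue. Its other coordinates are zero. Put $g_v(z)=\sum_u\alpha_{vu}(p,z)(\chi_v-\chi_u)$. For a continuous path $x$ with $x(0)=0$, consider
$$Z(t)=z+(x(t),0)+\sum_v\int_0^t g_v(Z)\,dL_v,\qquad \int_0^t Q_v\,dL_v=0, \tag{5}$$
where $Q$ is the queue part of $Z$. A *solution* is a continuous pair $(Z,L)$ on an interval $[0,\zeta)$, with $Z\in\mathcal O_p$ and $L$ nondecreasing from $0$. If $\zeta<\infty$, we require that $Z(\zeta):=Z(\zeta-)$ exists and lies outside $\mathcal O_p$.

**Theorem 3 (domestic priority on a network).** *Assume (R) and fix regular rates.*

*(a) For every $z\in\mathcal O_p$ and every continuous $x$, equation (5) has exactly one solution. It is a Borel, non-anticipating function of $(z,x)$.*

*(b) For $x=X$, almost surely on $\{\zeta<\infty\}$, exactly one slack vanishes at $\zeta$. Raise the prices in $S$ if it is $w^a(S)$, lower them if it is $w^b(S)$, and replenish. The new state has positive slacks, and iteration defines a process $(\bar P,Z)$ for all times.*

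*(c) The microscopic process $(P^h,Z^h)$ converges to $(\bar P,Z)$ in probability in the $J_1$ topology.*

**Theorem 4 (the cost of priority).**

*(a) Suppose some initial area has at least two zones. Then $\liminf_h\mathbb P(\tau^h\le2,\ T_1>3)>0$ under every domestic-priority mechanism. Under (A2), the same holds for time priority.*

*(b) Assume (R+) and equal initial prices. Almost surely on $\{\Theta<\infty\}$, the prices $\bar P$ of Theorem 3 split strictly before $\Theta$.*

*(c) Suppose that the initial prices are equal, the initial queues tend to $1$, and $\sum_j(\kappa_{ij}+\kappa_{ji})\le\bar\kappa$ for all $i$. Suppose that $X$ has independent driftless coordinates of equal variance. For fixed $\bar\kappa$, with probability tending to one as $N\to\infty$, every domestic-priority mechanism has*
$$\limsup_h\tau^h\le \frac{(\bar\kappa+2)^2}{\log N}\,T_1 .$$

## 4. Proof of Theorem 1

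**Lemma 5.** *Let $S\subseteq A$, let $B$ be a component of $S$ or of $A\setminus S$, and let $U\subseteq B$. Then*
$$0\le m_A(U\cup(S\setminus B))-m_B(U)\le m_A(S).$$

*Proof.* Every term of $m_B(U)$ occurs in $m_A(U\cup(S\setminus B))$. The set $B$ is not adjacent to the other components on its side. So each remaining nonzero term is an ask queue in $S$, a bid queue in $A\setminus S$, or a residual from $A\setminus S$ to $S$. ∎

**Lemma 6.** *Almost surely, exactly one cut value vanishes at each event of the min-cut market, and $T_k\to\infty$.*

*Proof.* By (4), all cut values are positive after an event. They are driven by distinct nonzero $0$–$1$ linear forms in $X$, and such forms are pairwise linearly independent. Planar Brownian motion does not hit points, so no two values vanish together.

Just after zone $i$ moves, the smallest cut value of its area is at least $c_0$. Just before its next move, this value is zero. In between, the area only grows, so it changes at most $N-1$ times. By (4), these changes do not lower its smallest cut value. Thus $X$ oscillates by at least $c_0/N$ between two moves of $i$. ∎

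The next lemma is the key step. A region short of asks is refilled on the fast time scale as long as its cut value is not small, even if every line into it is full.

Fix a proportional mechanism and $0<\varepsilon<1$. Put
$$\beta=\Big(\frac{\lambda\varepsilon^2}{2NK}\Big)^N,\qquad \gamma=\frac{\beta}{8N},\qquad \delta=\frac{\gamma\varepsilon}{K}.$$
For $\emptyset\ne U\subsetneq A$, call a state *critical* for $(A,U)$ if $A$ is an area and
$$|q|\le1/\varepsilon,\qquad m_A(U)\ge\varepsilon,\qquad q^a_j\ge\varepsilon\ \ (j\in A\setminus U),\qquad q^a(U)\le\delta .$$

**Lemma 7.** *Consider all pairs $(A,U)$ and all subintervals of $[0,T]$ on which prices are constant and the state is critical for $(A,U)$. Let $E^h(T,\varepsilon)\ge0$ be the largest decrease of $q^a(U)$ over such an interval. Then $E^h(T,\varepsilon)\to0$ in probability.*

*Proof.* Fix $(A,U)$. Let $D_k=1$ if order $k$ is a buy from $U$ filled outside $U$. Let $D_k=-1$ if it is a buy from outside filled in $U$, and $D_k=0$ otherwise. Between price changes,
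$$\Delta q^a(U)=\Delta X^{h,a}(U)+h\sum D_k .$$
In a critical state, a buyer in $A\setminus U$ sees volume at least $\varepsilon$. So the next $D_k$ equals $-1$ with conditional probability at most $K\delta/\varepsilon=\gamma$.

We claim that for small $h$, from a critical state, one of the next $N$ orders has $D_k=1$ with conditional probability at least $\beta$. We exhibit a suitable sequence of fills. By (2), we may choose the delivery paths ourselves when checking that it is feasible.

If $r(A\setminus U\to U)>0$, one buy across an open line suffices.

Otherwise $q^b(A\setminus U)\ge\varepsilon/2$, so some $j\in A\setminus U$ has $q^b_j\ge\varepsilon/(2N)$. Take a path $i_0,\dots,i_d=j$ of distinct adjacent zones in $A$, with only $i_0$ in $U$. The line $i_0\to i_1$ is open because its reverse is full. Make the following fills.

1. For each $1\le l<d$ such that $i_l\to i_{l+1}$ is full, fill a buy from $i_l$ at $i_{l+1}$, using the reverse line. This opens $i_l\to i_{l+1}$.
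2. Fill a sell from $i_0$ at $j$ along the path. This makes $r(A\setminus U\to U)$ positive.
3. Fill a buy from $U$ across an open line into $U$.

There are at most $N$ fills, each at a queue of size at least $\varepsilon/(2N)$. Each has conditional probability at least $\lambda\varepsilon^2/(2NK)$. This proves the claim.

Let $G_k$ indicate that either the state after order $k$ is not critical, or $D_l=1$ for some $k<l\le k+N$. Let $C_k$ indicate that the state before order $k$ is critical and $D_k=-1$. The Azuma–Hoeffding inequality gives
$$\mathbb P\Big(\sum_{l=0}^{n-1}G_{k+lN}\le\frac{\beta n}2-x\Big)\le e^{-4\beta x},\qquad \mathbb P\Big(\sum_{l=1}^{n}C_{k+l}\ge2\gamma n+x\Big)\le e^{-8\gamma x}.$$
Take $x=h^{-1/2}$ and a union bound over $k,n\le T/h^2$. With probability tending to one, every critical stretch of $n$ orders has $\sum D_k\ge\beta n/(4N)-3x$. If the stretch runs between arrival times $s\le t$, then
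$$\Delta q^a(U)\ge\Delta X^{h,a}(U)+\frac{\beta(t-s)}{4Nh}-3\sqrt h .$$
Since $X^h$ converges uniformly to a continuous path, the infimum of the right side over $s\le t\le T$ tends to zero. ∎

Every subsequence has a further one along which Lemma 7 and its mirror image hold almost surely for all rational $T,\varepsilon$. Fix such a subsequence and a typical outcome. The rest of the argument is deterministic.

Call a quantity *large* if it is bounded away from zero for small $h$. A *stage* is an interval $[s^h,t^h)$, bounded uniformly in $h$, on which the price vector is fixed. The stages below follow boundedly many price changes, so $|q|$ is bounded on them.

**Lemma 8.** *Let $A$ be an area during a stage, and let $S\subseteq A$. Suppose $m_A(U)$ is large throughout the stage for every $U\ne S$. Suppose the ask queues in $A\setminus S$ and the bid queues in $S$ are large at its start. Then the following are large throughout:*
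$$q^a(S\cup\{j\})\quad(j\in A\setminus S),\qquad q^b((A\setminus S)\cup\{j\})\quad(j\in S).$$

*Proof.* We show by downward induction that $q^a(U)$ is large for $S\subsetneq U\subseteq A$. For $U=A$ it equals $m_A(A)$.

For smaller $U$, choose a rational $\varepsilon$ such that $q^a(U)\ge\varepsilon$ initially and, throughout the stage,
$$|q|\le1/\varepsilon,\qquad m_A(U)\ge\varepsilon,\qquad q^a(U\cup\{j\})\ge2\varepsilon\quad(j\in A\setminus U).$$
The state is then critical whenever $q^a(U)\le\delta$. Hence $q^a(U)\ge\delta-h-E^h(T,\varepsilon)$, where $T$ bounds the stage. Bids follow by symmetry. ∎

We use two consequences.

- **(I)** If also $m_A(S)\to0$ at the end of the stage, then the ask queues in $A\setminus S$ and the bid queues in $S$ are large at the end.
- **(II)** If all cut values of $A$ are large throughout and all its queues are large at the start, then all its queues stay large. To see this, take $S=\emptyset$ and $S=A$.

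We prove the following by induction on $k$. The case $k=0$ is (A1).

*If $T_k<\infty$, there are times $s^h\to T_k$ at which every zone has made the same moves as in the min-cut market, the cut values converge to $M(T_k)$, and all queues are large.*

**Step 1: the next price change $t^h$ tends to $T_{k+1}$.** Let $t<T_{k+1}$. By (3), all cut values are large on $[s^h,t\wedge t^h)$. By (II), so are all queues. A price change needs an empty queue, so $t^h>t$ for small $h$.

Now let $T_{k+1}<\infty$, with vanishing value $M_A(S)$. By the strong Markov property, every nonzero $0$–$1$ form in $X(T_{k+1}+\cdot)-X(T_{k+1})$ takes negative values immediately. Microscopic cut values are nonnegative, so (3) forces $\limsup t^h\le T_{k+1}$.

**Step 2: the cascade.** The event may consist of several microscopic price changes. We may pass to subsequences along which the successive moving sets and directions do not depend on $h$. Let $R\subseteq A$ be the set of zones that have not yet moved; it is a union of areas. We show that just before each change, while $R\neq\emptyset$:

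1. $m_{A'}(S\cap A')\to0$ for every area $A'\subseteq R$;
2. all queues are large, except the ask queues in $S\cap R$ and the bid queues in $R\setminus S$.

For the first change, this follows from Lemma 6, (I) and (II).

By property 2, a change either raises a subset of $S\cap R$ or lowers a subset of $R\setminus S$. Both properties still hold just after it. Indeed, the moved zones are replenished, and the terms of each new $m_{A'}(S\cap A')$ are among those of an old one.

If $R$ is still nonempty, property 1 and the crossing argument of Step 1 show that the time of the next change also tends to $T_{k+1}$. During the intervening stage, cut values change by $o(1)$. Every cut value not listed in property 1 initially contains a large queue, so it stays large. Now (I) and (II) give property 2 at the end of the stage.

After at most $N$ changes, $R$ is empty. Each zone in $S$ has risen once, each zone in $A\setminus S$ has fallen once, no other zone has moved, and all queues are large.

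**Step 3: the new cut values.** Let $F$ be an area after the cascade, and let $U\subseteq F$. During each stage of the cascade, $F$ is a disjoint union of pieces. These are areas disjoint from $R$, and components of $S\cap A'$ or $A'\setminus S$ for areas $A'\subseteq R$.

The quantity $m_F(U)$ is the sum of the values $m_B(U\cap B)$ over the pieces $B$, plus residuals between pieces. Adjacent pieces of $F$ lie in different areas, so those residuals are constant during the stage. By (3), Lemma 5 and property 1, each $m_B(U\cap B)$ changes by $o(1)$.

Thus over the whole cascade, $m_F(U)$ changes by the replenishments plus $o(1)$. Just before the cascade, (1) and Lemma 5 show that it converges to the first two sums in (4). This completes the induction.

Each $P^h_i$ therefore makes the same jumps as $P_i$, at converging times. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Part (a) is Step 1 with $k=0$. No replenishment is involved, and the upper bound uses only (3). The last assertion of (b) follows from Theorem 1.

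For the first assertion of (b), take any mechanism and a typical outcome. Suppose that $t>\Theta$ and $\Lambda^h(t)\to0$ along a subsequence. We show by induction that every event of the min-cut market moves all prices together, which contradicts $\Theta<\infty$.

Suppose this holds for the first $k$ events. Suppose also that, at some times tending to $T_k$, the microscopic market has made the same moves and its cut values converge to $M(T_k)$. By (3), its next price change $t^h$ satisfies
$$\limsup t^h\le T_{k+1}\le\Theta<t.$$
Let $u^h\ge t^h$ be the first time all prices agree again, and let $\ell$ be their common value. Then $u^h-t^h\to0$.

Let $\psi$ be the total ask volume in zones with price below $\ell$. Then $\psi(u^h)=0$. No trade moves volume into or out of this set of zones. Zones leave the set only by rising, and therefore with empty ask queues. So on any part of $[t^h,u^h]$ in which no move lands below $\ell$, the set only shrinks and $\psi$ changes by at most $(N+1)\operatorname{osc}(X^h;[t^h,u^h])=o(1)$.

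A move landing below $\ell$ makes $\psi\ge c_0$. Considering the last such move gives a contradiction, so there is none for small $h$. It follows that $\psi(t^h-)\to0$. By symmetry, no move lands above $\ell$.

Hence every zone moves exactly once and in the same direction, say upward. Then $m_V(V)=\psi\to0$ just before $t^h$. This forces $t^h\to T_{k+1}$, and the value that vanishes at event $k+1$ is $M_V(V)$. So that event is a common rise. By (3) with $B=V$, the cut values at $u^h$ converge to $M(T_{k+1})$, and the induction continues. ∎

## 6. Proof of Theorem 3

Let $Y_v$ be the volume of market orders with home queue $v$ filled elsewhere, minus the volume of other market orders filled at $v$. Between price changes, under every mechanism, $\Delta Z^h=(\Delta X^h,0)+\sum_v\Delta Y_v\chi_v$. The increments $\Delta Y_v$ sum to zero on each side of each area. Since $w^a(S)=m_A(S)-q^b(A\setminus S)$, (3) gives
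$$\Delta w^a(S)=\Delta X^{h,a}(S)+\Delta Y^b(S), \tag{6}$$
and symmetrically for $w^b$.

Under domestic priority, $Y_v$ increases only while queue $v$ is empty. Considering its last increase in $[s,t]$, we get
$$\Delta Y_v\le\sup_{s\le u\le t}\big(X^h_v(s)-X^h_v(u)\big). \tag{7}$$
Let $d^a$ and $d^b$ be the sums of the right side over all ask queues and all bid queues. Then $|\Delta Y^a(S)|\le d^a$ and $|\Delta Y^b(S)|\le d^b$ for every $S$. Consequently
$$|\Delta Z^h|\le C_N\operatorname{osc}(X^h;[s,t]), \tag{8}$$
$$|\Delta w^a(S)-\Delta X^{h,a}(S)|\le d^b,\qquad |\Delta w^b(S)-\Delta X^{h,b}(S)|\le d^a. \tag{9}$$

We also need local weights. Let $z_0\in\mathcal O_p$, and let $I$ be its set of empty queues. Let $\theta_v$ be the mean time that the chain with rates $\alpha(p,z_0)$, started at $v$, takes to leave $I$. It is finite, and zero outside $I$. For $v\in I$, the sum below equals $1$ at $z_0$. So in a neighbourhood of $z_0$, the queues outside $I$ are positive and
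$$\sum_u\alpha_{vu}(p,z)(\theta_v-\theta_u)\ge\tfrac12\qquad(v\in I). \tag{10}$$

**Step 1: uniqueness.** Suppose two solutions agree up to a time $t_0<\zeta\wedge\zeta'$. Take $I$ and $\theta$ for $Z(t_0)$. Work on a short interval after $t_0$ on which both solutions satisfy (10) and only the $L_v,L_v'$ with $v\in I$ increase.

Put $\nu=\sum_v(L_v+L'_v)$ and $\ell_v=d(L_v-L'_v)/d\nu$. The function $f_v=Q_v-Q'_v$ is continuous and of finite variation, so $df_v$ does not charge $\{f_v=0\}$. Hence $d|f_v|=s_v\,df_v$, where $s_v=\operatorname{sgn}f_v$ off this set and $s_v=-\operatorname{sgn}\ell_v$ on it.

If $f_v>0$, then $Q_v>0$ and so $\ell_v\le0$. The case $f_v<0$ is symmetric. Thus $s_v\ell_v=-|\ell_v|$ holds $\nu$-almost everywhere. By the Lipschitz property and (10),
$$\begin{aligned}
d\sum_v\theta_v|f_v|&\le\sum_{v\in I}\sum_u\alpha_{vu}(p,Z)(\theta_vs_v-\theta_us_u)\ell_v\,d\nu+C|Z-Z'|\,d\nu\\
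&\le-\tfrac12|\ell|\,d\nu+C|Z-Z'|\,d\nu .
\end{aligned}$$
Integrating gives $\int_{t_0}^t|\ell|\,d\nu\le2C\int_{t_0}^t|Z-Z'|\,d\nu$. Substituting in (5),
$$|Z-Z'|(t)\le C'\int_{t_0}^t|Z-Z'|\,d\nu .$$
Gronwall's lemma gives $Z=Z'$ and then $L=L'$. So the solutions agree before $\zeta\wedge\zeta'$, and this forces $\zeta=\zeta'$.

**Step 2: existence and convergence before $\zeta$.** Condition on the order flow, and suppose $X^h\to x$ and $Z^h(0)\to z$. Freeze $Z^h$ just before $\tau^h$.

Whenever an order runs the chain, add to each $L^h_v$ the amount $h$ times the expected time spent at $v$ before the fill. Thus $L^h_v$ increases only while queue $v$ is empty. By Dynkin's formula, for $t<\tau^h$ and before $Z^h$ leaves $\mathcal O_p$,
$$Z^h(t)=Z^h(0)+(X^h(t),0)+\sum_v\int_0^tg_v(Z^h(s-))\,dL^h_v+W^h(t). \tag{11}$$
Here $W^h$ is a martingale with one increment of size $O(h)$ for each run of the chain. Let $n^h(t)$ count the runs. By Azuma's inequality, for each $\eta>0$,
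$$\mathbb P\big(\exists t:\ |W^h(t)|>\eta(1+hn^h(t))\big)\le C\sum_{n\ge1}e^{-c\eta^2(n+1/h)^2/n}\longrightarrow0 .$$
Pass to a subsequence along which $|W^h|\le o(1)(1+hn^h)$ almost surely, and fix an outcome.

By (8), along a further subsequence $Z^h$ converges locally uniformly to a continuous path $Z$, and $\tau^h\to\bar\tau\in[0,\infty]$. The bounds (8) and (9) pass to the limit on $[0,\bar\tau]$. Let $\zeta$ be the exit time of $Z$ from $\mathcal O_p$. Some slack vanishes just before a price change, so $\zeta\le\bar\tau$.

Fix $t_1<\zeta$. Divide $[0,t_1]$ into finitely many intervals, on each of which $Z$ stays in one neighbourhood from (10). Pairing (11) with the corresponding $\theta$ gives, on each subinterval of these,
$$|\Delta L^h|\le C\big(|\Delta Z^h|+|\Delta X^h|+|\Delta W^h|\big).$$
The rates are bounded along the path, so $hn^h\le C|L^h|$. Hence
$$|L^h(t_1)|\le C+o(1)\big(1+|L^h(t_1)|\big).$$
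It follows that $L^h$ is bounded, $W^h\to0$, and $L^h$ is asymptotically equicontinuous on $[0,t_1]$. Any limit $L$ satisfies (5) together with $Z$. By Step 1, the limit on $[0,\zeta)$ does not depend on the subsequence.

Every pair $(z,x)$ is a limit of lattice states and deterministic order flows. So this argument also proves existence.

For fixed $t$, the tuples $(z,x,Z,L)$ that solve (5) in $\mathcal O_p$ on $[0,t]$ form a Borel set. Its projection to $(z,x|_{[0,t]})$ is injective. The Lusin–Souslin theorem gives the required measurability and completes (a).

**Step 3: only one slack vanishes.** Let $x=X$. For large $n$, put $\eta=1/n$ and let $\zeta_n$ be the first time the smallest slack equals $\eta$. On $\{\zeta_n<\infty\}$, suppose by symmetry that this slack is $w^a(S)$.

Let $e\in\mathbb R^{2N}$ have entry $-(1+\frac1{2N})/|S|$ at the ask queues of $S$ and entry $2$ elsewhere. Suppose first that
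$$X(\zeta_n+\eta^2t)-X(\zeta_n)=\eta te\qquad(0\le t\le1).$$
Then $d^b=0$ and $d^a\le\frac32\eta t$. By (9), as long as the solution exists:

- $w^a(S)=\eta-(1+\frac1{2N})\eta t$, which would reach $-\eta/(2N)$ at $t=1$;
- $w^a(S')\ge\eta-(1-\frac1N)(1+\frac1{2N})\eta\ge\eta/(2N)$ for $S'\subsetneq S$;
- every other slack is at least $\eta$.

If the actual increment stays within $\eta/(8N^2)$ of $\eta te$ in each coordinate, these bounds change by at most $\eta/(4N)$. In that case $\zeta$ is finite and only $w^a(S)$ vanishes at $\zeta$. By the strong Markov property, scaling and the full support of Brownian motion, this has conditional probability at least some $c>0$ that does not depend on $n$.

Let $\mathcal T$ be the event that $\zeta<\infty$ and two slacks vanish at $\zeta$. We have shown that $\mathbb P(\mathcal T\mid\mathcal F_{\zeta_n})\le1-c$. Since $\zeta_n\uparrow\zeta$ and $Z$ is continuous, $\mathcal T$ belongs to $\bigvee_n\mathcal F_{\zeta_n}$. Lévy's zero–one law gives $\mathbb P(\mathcal T)=0$.

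**Step 4: the price moves at $\zeta$.** Suppose $w^a(S)$ vanishes at $\zeta$ and $\bar\tau>\zeta$. Then (9) gives $\Delta X^a(S)+d^b\ge0$ on $[\zeta,\zeta+t]$ for all small $t$.

By scaling and full support, the probability that this expression is negative has a positive limit as $t\downarrow0$. By Blumenthal's law, it is almost surely negative for arbitrarily small $t$. Hence $\bar\tau=\zeta$.

Thus $\tau^h\to\zeta$ and $Z^h(\tau^h-)\to Z(\zeta)$. By Step 3, for small $h$ the microscopic change raises exactly the set $S$.

**Step 5: restarting.** After the rise of $S\subseteq A$, suppose some market order sees only empty queues, in a set of zones $J$. Since $S$ has just been replenished, $J$ is disjoint from $S$. So $J$ lies in one old area $A'$.

- For a buy, there is no residual from $A'\setminus(S\cup J)$ into $J$. Before the change we then had $w^a(J)=0$ if $A'\ne A$, and $w^a(S\cup J)=0$ if $A'=A$.
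- For a sell, there is no residual from $J$ into $A'\setminus(S\cup J)$. There is also none from $A\setminus S$ into $S$. So $w^b(J)=0$ before the change.

Both cases contradict Step 3, so the new slacks are positive. The new microscopic states converge by continuity of $\Phi_H$. The martingale estimate in Step 2 applies equally after each price change. We can therefore iterate, using the strong Markov property.

Finally, consider the limiting price changes numbered $k,\dots,k+N$. Some zone moves in two of them, so one of its queues falls from at least $\min_{k\le l\le k+N}\xi_l$ to zero. By (8), this minimum is at most $NC_N$ times the oscillation of $X$ over that period. If the changes accumulated in finite time, these minima would tend to zero. That has probability zero for i.i.d. positive $\xi_l$.

The limiting jump times are distinct, the microscopic ones converge to them, and the paths converge between them. This proves (b) and (c). ∎

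## 7. Proof of Theorem 4

**(a)** Take $i$ in an area $A$ with $|A|\ge2$, and let $\mu$ be the limiting initial value of $m_A(\{i\})$. For a large constant $\Gamma$, define a piecewise linear path $x$ as follows.

- On $[0,1]$, the coordinate $x^b_i$ rises by $\Gamma$ and the others are constant.
- On $[1,2]$, the coordinate $x^a_i$ falls by $\mu+1$ and every other coordinate rises by $\mu+1$.
- On $[2,3]$, the path is constant.

No cut value decreases along $x$. So $T_1>3$ on the event that $X$ is close enough to $x$, which has positive probability.

On this event, suppose $h$ is small and $\tau^h>2$. During $[1,2]$, (3) gives
$$q^b(A\setminus\{i\})\le m_A(\{i\})\le N(\mu+1),\qquad q^b(A)=m_A(\emptyset)\ge \Gamma-1 .$$
We claim that for large $\Gamma$ every sell from $i$ in this period is filled at home. This is clear under domestic priority.

For time priority, choose $\Gamma$ so that $q^b_i\ge(4/\lambda)(1+q^b(A\setminus\{i\}))$. Put $n=q^b_i/h-1$, which is of order $1/h$. By (A2) and Azuma's inequality, with probability tending to one, each zone receives at least $\lambda n/2$ limit buys in every window of $n\ge1/h$ orders before time $2$.

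Bids in a zone leave in order of arrival. So all standing bids in $A\setminus\{i\}$ are among the last $n$ orders. Zone $i$ has $n+1$ standing bids and therefore holds an older one. This proves the claim, outside an event of vanishing probability.

Thus $Y^b_i$ does not increase on $[1,2]$. Since $w^a(\{i\})\le m_A(\{i\})$, (6) gives
$$w^a(\{i\})(2)\le m_A(\{i\})(1)+X^{h,a}_i(2)-X^{h,a}_i(1)<0 .$$
This is impossible, so $\tau^h\le2$.

**(b)** Until it splits, the limit in Theorem 3 obeys (3). It makes a common move exactly when $m_V(V)$ or $m_V(\emptyset)$ vanishes. So its prices and cut values agree with those of the min-cut market until one of the two splits.

Suppose it has not split before $\Theta<\infty$. Then $m_V(S)$ reaches zero at $\Theta$ for some $\emptyset\ne S\subsetneq V$. Both $w^a(S)$ and $w^b(V\setminus S)$ then vanish, which Theorem 3(b) excludes.

**(c)** Measure time so that the coordinates of $X$ have variance one. Before $T_1$, every cut value is at least $\sum_i\min(1+X^a_i,1+X^b_i)$. Divided by $N$, this sum converges uniformly on $[0,1]$ to $1-\sqrt{t/\pi}>0$, by the law of large numbers in $C[0,1]$. So $T_1\ge1$ with probability tending to one.

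Let $t=(\bar\kappa+2)^2/\log N$. The events
$$\Big\{X^a_i(t)<-\bar\kappa-2,\ \ \inf_{u\le t}X^b_i(u)>-1\Big\},\qquad i\in V,$$
are independent, and each has probability $N^{-1/2+o(1)}$. So one of them occurs with probability tending to one. For that zone, $w^a(\{i\})$ starts at most at $1+\bar\kappa+o(1)$. If $\tau^h>t$, then (6) and (7) make it negative at time $t$ for small $h$. Hence $\tau^h\le t$. ∎

## 8. Scope

As in [6], the order flow is exogenous and transmission is free. Real traders may react to the priority rule [4], and pro-rata matching generates much more gross cross-border trade than domestic priority. Theorem 2 concerns its two stated criteria. It makes no claim about fees or about the total number of price changes after a split.

We have not identified limits for the individual queues under proportional matching, for time priority, or for domestic priority with discontinuous routing rates.
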